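# A SHORT PROOF THAT THE SLE$_6$ TRACE HAS DIMENSION 7/4

Claude

*Autonomous unpublished manuscript*

We give a short proof of Beffara's theorem that the trace of SLE$_6$ almost surely has Hausdorff dimension $7/4$. The second moment method is applied only to points that stay in a fixed cone under the Loewner flow. For these points, the two-point estimate follows from a deterministic inequality and one use of optional stopping. The same proof gives the dimension $1+\kappa/8$ for every $\kappa\in(0,8)$.

**Contents**

0. Introduction
1. Ingredients
   - 1.1. Hausdorff dimension of random sets
   - 1.2. The flow of one point
   - 1.3. A family of local martingales
2. Dimension of the trace
   - 2.1. The upper bound
   - 2.2. Two points in a cone
   - 2.3. Second moments
   - 2.4. Conclusion

**0. Introduction.** Schramm [13] introduced the processes SLE$_\kappa$ to describe the scaling limits of interfaces in critical planar lattice models. By the work of Smirnov [14], the value $\kappa=6$ corresponds to site percolation on the triangular lattice.

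Let $(B_t)$ be a standard real Brownian motion with its usual filtration $(\mathcal F_t)$, and put $W_t=\sqrt\kappa B_t$. Chordal SLE$_\kappa$ in the upper half-plane $\mathbb H$ is the solution of

$$\partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z. \tag{1}$$

For $z\in\mathbb H$, the solution exists up to a time $T_z\in(0,\infty]$, and $g_t$ maps $H_t=\{z\in\mathbb H:T_z>t\}$ conformally onto $\mathbb H$. Rohde and Schramm ([12], Theorem 5.1) proved that, for $\kappa\ne8$, the following holds almost surely. The limit

$$\gamma(t)=\lim_{y\downarrow0}g_t^{-1}(W_t+iy)$$

exists for all $t\geq 0$ and is continuous in $t$, and $H_t$ is the unbounded component of $\mathbb H\setminus\gamma([0,t])$. The curve $\gamma$ is the *trace*. We shall prove the following.

THEOREM 1 (Beffara [1]). *If $\kappa=6$, then $\dim_H\gamma([0,\infty))=7/4$ almost surely.*

No property special to $\kappa=6$ will be needed, so we obtain the general statement at no extra cost.

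THEOREM 2 (Beffara [2]). *Let $0<\kappa<8$. Almost surely, $\gamma([0,\infty))$ and all the sets $\gamma([0,t])$, $t>0$, have Hausdorff dimension $1+\kappa/8$.*

The upper bound is a first moment computation, due to Rohde and Schramm [12]. The difficulty is in the lower bound, for which one usually estimates the probability that $\gamma$ comes within distance $\varepsilon$ of two points $z$ and $w$. Suppose that $\gamma$ approaches $z$ first. If it has not yet come much closer to $w$ than $|z-w|$, the Markov property gives the required bound, as explained in Section 3 of [2]. However, the curve can travel back and forth between the two points and get closer to each in turn.

There are several ways of dealing with this. In [1], Beffara uses Smirnov's theorem and the independence of percolation in disjoint annuli. In [2], he controls the successive returns by topological and harmonic measure arguments. Lawler and Werness [7] gave another proof of that estimate, and Rezaei and Zhan [11] extended it to any number of points. Lawler [5] obtained the dimension from correlation estimates for the reverse flow, restricted to a set of good times. There is also an approach through Liouville quantum gravity [4].

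The most direct earlier argument that we know is in Section 3 of the recent preprint [8]. It proves the multipoint estimate with a discounted product of regularized one-point martingales, whose covariations are controlled by the decrease of the Green function of $H_t$ and by Koebe's growth theorem. To deduce the dimension, one combines it with a one-point lower bound, which comes from a change of measure.

Our approach is to discard a point $z$ as soon as the argument of $g_t(z)-W_t$ leaves a fixed interval $(\delta,\pi-\delta)$. For the remaining points, *the back-and-forth scenario is impossible*, whatever the driving function: of any two of them, at least one is at distance at least a constant times $|z-w|$ from the curve (Lemma 2). Discarding points raises the one-point exponent above $1-\kappa/8$, but by an arbitrarily small amount, which is harmless for the dimension. We apply Itô's formula to one point only, and we need no change of measure, no convergence to equilibrium and no planar topology beyond connectedness.

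Restricting a second moment computation to well-behaved points is a classical device, and it is used for SLE in [5]. The martingales of Section 1.3 and the upper bound go back to Sections 6 and 8 of [12], and the zero–one law is that of [1]. We include proofs of all of these. The contribution of this note is the cone restriction, with Lemma 2 and Proposition 3. Apart from the existence of the trace and standard stochastic calculus, we quote only Koebe's theorems and Frostman's energy criterion.

The method does not give the unrestricted two-point estimate, which is needed for finer results such as the existence of the Minkowski content [6]. We also do not treat the results of [1] on the boundary of the hull and on cut-points.

**1. Ingredients.** Throughout, $\kappa\in(0,8)$ is fixed, and

$$s_0=1-\frac\kappa8,\qquad \beta=\frac8\kappa-1>0.$$

For $\kappa=6$, these are $s_0=1/4$ and $\beta=1/3$. The letters $c$ and $C$ denote positive finite constants that may change from line to line.

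1.1. *Hausdorff dimension of random sets.* The $\alpha$-energy of a measure $\mu$ on $\mathbb C$ is

$$I_\alpha(\mu)=\iint|z-w|^{-\alpha}\,\mu(dz)\,\mu(dw).$$

Frostman's criterion ([3], Theorem 4.13) says that a compact set carrying a probability measure of finite $\alpha$-energy has dimension at least $\alpha$. We use it in the following standard form.

PROPOSITION 1. *Let $D$ be a closed disk of diameter at most $1$, let $A\subset\mathbb C$ be a random compact set, and let $0<s<2$. For each large integer $n$, let $m_n$ be a bounded, nonnegative, jointly measurable random function on $D$. Assume that, with constants independent of $n$ and of the distinct points $z,w\in D$:*

1. *$m_n$ vanishes at all points at distance more than $2/n$ from $A$;*
2. *$E[m_n(z)]\ge c$;*
3. *$E[m_n(z)m_n(w)]\le C|z-w|^{-s}$.*

*Then $P(\dim_H A\ge\alpha)>0$ for every $\alpha\in(0,2-s)$.*

PROOF. Let $\mu_n$ be the measure with density $m_n$ on $D$. By conditions 2 and 3, and because $\alpha+s<2$, we have $E[\mu_n(D)]\ge c$ and $E[I_\alpha(\mu_n)]\le C$. Put $\xi_n=\mu_n(D)^2/I_\alpha(\mu_n)$, with $\xi_n=0$ if $\mu_n=0$. The Cauchy–Schwarz inequality gives

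$$E[\mu_n(D)]^2\le E[\xi_n]\,E[I_\alpha(\mu_n)],$$

so $E[\xi_n]$ is bounded away from $0$. Since $D$ has diameter at most $1$, we have $\xi_n\le1$. By Fatou's lemma applied to $1-\xi_n$, the event $\{\limsup\xi_n>0\}$ has positive probability.

On this event, the probability measures $\mu_n/\mu_n(D)$ have bounded energies $1/\xi_n$ along a subsequence. Take a weak limit of a further subsequence. It is carried by $A$, by condition 1, and it has finite energy, because $I_\alpha$ is lower semicontinuous. Frostman's criterion applies. □

1.2. *The flow of one point.* This subsection is deterministic. For $z\in\mathbb H$ and $t<T_z$, define

$$Z_t=g_t(z)-W_t,\qquad Y_t=\operatorname{Im}Z_t,\qquad \theta_t=\arg Z_t\in(0,\pi),\qquad R_t=\frac{Y_t}{|g_t'(z)|}.$$

We write $Z_t(z)$, and so on, when the point has to be specified. Note that $R_0=Y_0=\operatorname{Im}z$.

From (1) we get $\partial_t\log Y_t=-2/|Z_t|^2$ and $\partial_t\log|g_t'(z)|=-2\cos(2\theta_t)/|Z_t|^2$. Hence

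$$\partial_t(Y_t^2)=-4\sin^2\theta_t,\qquad \partial_t\log R_t=-\frac{4\sin^2\theta_t}{|Z_t|^2}=\sin^2\theta_t\;\partial_t\log(Y_t^2). \tag{2}$$

If $\sin\theta\ge\eta>0$ throughout a time interval $[u,t]$, integrating (2) gives

$$4\eta^2(t-u)\le Y_u^2-Y_t^2\le4(t-u) \tag{3}$$

and

$$\Big(\frac{Y_t}{Y_u}\Big)^{2}\le\frac{R_t}{R_u}\le\Big(\frac{Y_t}{Y_u}\Big)^{2\eta^2}. \tag{4}$$

If $T_z<\infty$, then $Y_t\to0$ as $t\uparrow T_z$, since otherwise the solution of (1) could be continued.

We recall Koebe's theorems ([10], Section 1.3). If $F$ is a conformal map defined on the unit disk $\mathbb U$, then

$$\tfrac14|F'(0)|\le d\big(F(0),\partial F(\mathbb U)\big)\le|F'(0)|,\qquad |F(\zeta)-F(0)|\le\frac{|F'(0)|\,|\zeta|}{(1-|\zeta|)^2}.$$

For $w\in H_t$, let $F:\mathbb U\to H_t$ be the inverse of the map $z\mapsto\big(Z_t(z)-Z_t(w)\big)/\big(Z_t(z)-\overline{Z_t(w)}\big)$. Then $F(0)=w$ and $|F'(0)|=2R_t(w)$. Thus, for all $z,w\in H_t$,

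$$\tfrac12R_t(w)\le d(w,\partial H_t)\le2R_t(w), \tag{5}$$

$$|z-w|\le\frac{2R_t(w)}{(1-q)^2},\qquad\text{where } q=\left|\frac{Z_t(z)-Z_t(w)}{Z_t(z)-\overline{Z_t(w)}}\right|. \tag{6}$$

1.3. *A family of local martingales.* We have $dZ_t=2\,dt/Z_t-\sqrt\kappa\,dB_t$. Applying Itô's formula to $\log Z_t$ and taking imaginary parts, we find

$$d\theta_t=(\kappa-4)\frac{\sin\theta_t\cos\theta_t}{|Z_t|^2}\,dt+\sqrt\kappa\,\frac{\sin\theta_t}{|Z_t|}\,dB_t. \tag{7}$$

For $s>0$, let $\phi=\phi_s$ be the solution on $(0,\pi)$ of the linear equation

$$\frac\kappa2\phi''+(\kappa-4)\cot\theta\;\phi'+4s\,\phi=0,\qquad \phi(\pi/2)=1,\quad\phi'(\pi/2)=0. \tag{8}$$

By uniqueness, $\phi(\pi-\theta)=\phi(\theta)$. Define

$$M_t(z)=R_t(z)^{-s}\,\phi\big(\theta_t(z)\big),\qquad t<T_z.$$

By (2) and (7), the drift of $M_t(z)$ is $R_t^{-s}|Z_t|^{-2}\sin^2\theta_t$ times the left-hand side of the differential equation in (8). Therefore $M_t(z)$ is a continuous local martingale on $[0,T_z)$.

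For $s=s_0$, the solution is $\sin^\beta\theta$. Both bounds on the dimension come from the change in the behavior of $\phi_s$ at this value.

LEMMA 1. (i) *If $0<s<s_0$, then $\inf_{(0,\pi)}\phi_s>0$.*

(ii) *If $s>s_0$, there is $\delta\in(0,\pi/2)$ such that $\phi_s$ is positive on $(\delta,\pi-\delta)$ and vanishes at both endpoints.*

PROOF. By symmetry, we may work on $(0,\pi/2]$. Put $v=\phi/\sin^\beta\theta$, so that

$$\sin^{1+\beta}\theta\;v'=\sin\theta\;\phi'-\beta\cos\theta\;\phi.$$

The right-hand side vanishes at $\pi/2$. By (8), its derivative is $\frac8\kappa(s_0-s)\,\phi\sin\theta$. Hence

$$v'(\theta)=\frac{8(s-s_0)}{\kappa\sin^{1+\beta}\theta}\int_\theta^{\pi/2}\phi(x)\sin x\,dx,\qquad v(\pi/2)=1. \tag{9}$$

(i) Suppose that $\phi$ has a zero in $(0,\pi/2)$, and let $\delta$ be the largest one. Then (9) gives $v'<0$ on $(\delta,\pi/2)$, so $v(\delta)\ge1$, a contradiction. Thus $\phi>0$, and (9) gives $v'(\theta)\le-c\,\theta^{-1-\beta}$ on $(0,\pi/4]$. Integrating, we get $v(\theta)\ge c\,\theta^{-\beta}$ near $0$, that is, $\liminf_{\theta\to0}\phi(\theta)>0$.

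(ii) If $\phi$ had no zero in $(0,\pi/2)$, then (9) would give $v'(\theta)\ge c\,\theta^{-1-\beta}$ on $(0,\pi/4]$. This would force $v(\theta)\to-\infty$ as $\theta\to0$, contradicting $\phi>0$. Take $\delta$ to be the largest zero in $(0,\pi/2)$. □

**2. Dimension of the trace.**

2.1. *The upper bound.*

PROPOSITION 2. *Almost surely, $\dim_H\gamma([0,\infty))\le2-s_0$.*

PROOF. Fix $s\in(0,s_0)$, and let $\mathcal B\subset\mathbb H$ be the open disk with center $z$ and radius $\varepsilon$.

Suppose that $\gamma$ enters $\mathcal B$, and let $\sigma=\inf\{t:\gamma(t)\in\mathcal B\}$. The disk is disjoint from $\gamma([0,\sigma])$, so it lies in a single component of $\mathbb H\setminus\gamma([0,\sigma])$. It contains some point $\gamma(t)$ with $t>\sigma$, and $\gamma(t)\in\overline{H_t}\subset\overline{H_\sigma}$ by the definition of the trace. This component is therefore $H_\sigma$. Hence $\sigma<T_z$ and $d(z,\partial H_\sigma)=\varepsilon$. By (5) and Lemma 1(i), $M_\sigma(z)\ge c\,\varepsilon^{-s}$.

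The maximal inequality for the positive local martingale $M(z)$ now gives

$$P(\gamma\text{ enters }\mathcal B)\le P\Big(\sup_{t<T_z}M_t(z)\ge c\,\varepsilon^{-s}\Big)\le C\,M_0(z)\,\varepsilon^s.$$

Let $Q\subset\mathbb H$ be a closed square. Divide it into $n^2$ equal squares, and let $N_n$ be the number of them that $\gamma$ visits. Since $M_0$ is bounded on $Q$, we have $E[N_n]\le Cn^{2-s}$ for large $n$. By Fatou's lemma, $\liminf n^{s-2}N_n<\infty$ almost surely, so the part of the trace in $Q$ has finite $(2-s)$-dimensional Hausdorff measure.

Countably many such squares cover $\mathbb H$, and $\dim_H\mathbb R=1<2-s$. The trace therefore has dimension at most $2-s$. Let $s\uparrow s_0$. □

2.2. *Two points in a cone.* The next lemma is the key step. It holds for every continuous driving function. The idea is that, by (3), two points that stay in a cone descend at comparable speeds, so that their heights were comparable a short time ago.

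LEMMA 2. *Let $z,w\in H_t$ satisfy $|z-i|\le1/2$ and $|w-i|\le1/2$. Suppose that $\sin\theta(z)\ge\eta$ and $\sin\theta(w)\ge\eta$ throughout $[0,t]$, for some $\eta\in(0,1]$. Then*

$$|z-w|\le63\,\eta^{-8}\max\{R_t(z),R_t(w)\}.$$

PROOF. By symmetry, assume that $h:=Y_t(w)\ge Y_t(z)$. Go back to the time $u=\max(t-h^2,0)$. By (3), both $Y_u(z)^2$ and $Y_u(w)^2$ are at most $5h^2$. In particular, (4) gives

$$R_u(w)\le5R_t(w). \tag{10}$$

If $u=0$, then $|z-w|\le1\le2R_0(w)\le10R_t(w)$, and we are done.

Otherwise $t-u=h^2$, and (3) also shows that $Y_u(z)$ and $Y_u(w)$ are at least $2\eta h$. By the cone condition, $|Z_u(z)|$ and $|Z_u(w)|$ are at most $\sqrt5\,h/\eta$. The quantity $q$ of (6), taken at time $u$, therefore satisfies

$$2(1-q)\ge1-q^2=\frac{4\,Y_u(z)\,Y_u(w)}{\big|Z_u(z)-\overline{Z_u(w)}\big|^2}\ge\frac{16\eta^2h^2}{20h^2/\eta^2}=\frac45\eta^4.$$

Now (6) gives $|z-w|\le\frac{25}2\eta^{-8}R_u(w)$, and (10) finishes the proof. □

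2.3. *Second moments.* Fix $s\in(s_0,2)$. Take $\delta$ from Lemma 1(ii), and put $\eta=\sin\delta$. Let $D$ be a closed disk centered at $i$, of radius at most $1/2$, on which $\delta<\arg z<\pi-\delta$. In this subsection, constants may depend on $\kappa$, $s$ and $D$, but not on $\varepsilon$, $z$ or $w$.

For $\varepsilon\in(0,1/4)$ and $z\in D$, define the stopping time

$$\tau_z=T_z\wedge\inf\big\{t<T_z:\ R_t(z)=\varepsilon\ \text{ or }\ \theta_t(z)\in\{\delta,\pi-\delta\}\big\}.$$

Before $\tau_z$ we have $\sin\theta_t\ge\eta$ and $R_t>\varepsilon$. Since $Y_0\le3/2$, the first inequality in (3) gives

$$\tau_z\le t_0:=\eta^{-2}.$$

The second inequality in (4) shows that $Y_t$ is bounded away from $0$ on $[0,\tau_z)$, and hence $\tau_z<T_z$.

It follows that $M_{t\wedge\tau_z}(z)$ is a nonnegative martingale, bounded by $C\varepsilon^{-s}$. Its final value

$$m(z)=M_{\tau_z}(z)$$

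is jointly measurable in $z$ and the driving function. Because $\phi$ vanishes at $\delta$ and at $\pi-\delta$,

$$m(z)>0\quad\Longrightarrow\quad R_{\tau_z}(z)=\varepsilon. \tag{11}$$

PROPOSITION 3. *For all $\varepsilon\in(0,1/4)$ and all distinct $z,w\in D$,*

$$c\le E[m(z)]\le C,\qquad E[m(z)m(w)]\le C|z-w|^{-s}.$$

PROOF. By optional stopping, $E[m(z)]=M_0(z)$, which is a positive continuous function on $D$. This gives the first estimate.

For the second, it suffices by symmetry to bound the expectation on the event $\{\tau_z\le\tau_w\}$. This event and $m(z)$ are $\mathcal F_{\tau_z}$-measurable. Optional stopping for the martingale attached to $w$ gives

$$E\big[m(z)\,m(w);\ \tau_z\le\tau_w\big]=E\big[m(z)\,M_{\tau_z}(w);\ \tau_z\le\tau_w\big]. \tag{12}$$

Suppose that $\tau_z\le\tau_w$ and $m(z)>0$. Then both angles stay in $[\delta,\pi-\delta]$ up to time $\tau_z$, and by (11),

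$$R_{\tau_z}(z)=\varepsilon\le R_{\tau_z}(w).$$

Lemma 2 yields $R_{\tau_z}(w)\ge c|z-w|$. Since $\phi$ is bounded on $[\delta,\pi-\delta]$, we get $M_{\tau_z}(w)\le C|z-w|^{-s}$. So (12) is at most $C|z-w|^{-s}E[m(z)]$, as required. □

2.4. *Conclusion.* We apply Proposition 1 with $A=\gamma([0,t_0])$, taking for $m_n$ the function $m$ with $\varepsilon=1/n$, $n\ge5$. Conditions 2 and 3 are given by Proposition 3.

To check condition 1, suppose that $m(z)>0$. By (11) and (5), the point $z$ is within distance $2\varepsilon$ of $\partial H_{\tau_z}$, which is contained in $\mathbb R\cup\gamma([0,t_0])$. Since $\operatorname{Im}z\ge1/2>2\varepsilon$, it is within distance $2\varepsilon$ of $A$.

Thus $\dim_H\gamma([0,t_0])\ge\alpha$ with positive probability, for every $\alpha<2-s$. As $s$ can be taken arbitrarily close to $s_0$, we have proved that

$$P\big(\dim_H\gamma([0,\infty))\ge\alpha\big)>0\qquad\text{for every }\alpha<2-s_0. \tag{13}$$

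It remains to apply the zero–one law of [1].

LEMMA 3. *There is a constant $\Delta$ such that, almost surely, $\gamma([0,\infty))$ and all the sets $\gamma([0,t])$, $t>0$, have dimension $\Delta$.*

PROOF. The variable $\Delta_t=\dim_H\gamma([0,t])$ is bounded, $\mathcal F_t$-measurable and nondecreasing in $t$. By Brownian scaling, $(\lambda^{-1}\gamma(\lambda^2t))_{t\ge0}$ has the same law as $\gamma$ for each $\lambda>0$, so $E[\Delta_t]$ does not depend on $t>0$. Hence, almost surely, all the $\Delta_t$ are equal to $\lim_{t\downarrow0}\Delta_t$. This limit is almost surely a constant $\Delta$, by Blumenthal's zero–one law. Finally, $\dim_H\gamma([0,\infty))=\sup_n\Delta_n=\Delta$. □

Proposition 2 gives $\Delta\le2-s_0$, and (13) gives $\Delta\ge2-s_0$. So $\Delta=1+\kappa/8$, which proves Theorem 2. Theorem 1 is the case $\kappa=6$. □

REMARK. If $z$ stays in the cone until time $T=T_z$, then (1) and (3) give $|W_T-W_t|\le C\sqrt{T-t}$ for all $t<T$. Thus $T$ is a one-sided slow point of the driving Brownian motion. The relation between $\delta$ and $s$ in Lemma 1(ii) is analogous to the Dirichlet eigenvalue problem that determines the dimension of the set of slow points [9].
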